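\documentclass[12pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coroll}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\operatorname{ev}}

\title{Torus knots and cables that are not bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the torus knot $T(p,q)$ has no matched diagram if $p,q\ge6$, and
that no knot with a matched diagram shares its HOMFLY polynomial. We also show
that every knot has infinitely many cables without a matched diagram.
\end{abstract}

\section{Problem}

A \textit{clasp} is a full twist on two oppositely directed strands. Its two
crossings have a common sign, called the sign of the clasp. A diagram is
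\textit{matched} if its crossings can be grouped into clasps, and a knot that
has such a diagram is \textit{bipartite}. Przytycki's question of which knots
are bipartite is part of Problem 1.60 in \cite{Kir}.

\textbf{Examples.}

1. The torus knots $T(2,q)$ are rational, hence bipartite \cite{DS}.

2. So are $T(3,4)$ and $T(3,5)$. They are Montesinos knots with an even
denominator, and all such knots are bipartite by a result of Lewark and Lobb
\cite{LL}.

3. The knot $8_{18}$, left undecided in \cite{DS}, was shown to be bipartite by
Pavlikova \cite{Pav}.

The first non-bipartite knots were found by Duzhin and Shkolnikov \cite{DS},
who used higher Alexander ideals. Liu \cite{Liu} recently obtained an
obstruction of the same nature from an alternating form on $3$-colorings. Both
tests are silent on torus knots, whose Alexander modules are cyclic. Anokhina,
Lanina and Morozov \cite{ALM2} asked whether the HOMFLY polynomials of
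bipartite knots are special in any way. They also raised the possibility that a
non-bipartite knot may have a bipartite \textit{clone}, that is, a bipartite
knot with the same polynomial.

We show that a torus knot of braid index at least six is not bipartite and has
no bipartite clone (Theorem~\ref{th1}). Theorem~\ref{th2} is an asymptotic
version of this for cables of an arbitrary knot. The test we apply, explained
in the next section, combines two known facts. The new work is its evaluation
on torus knots, where the answer is given by Delannoy numbers, and on cables.
This falls short of a classification even for torus knots: apart from the
examples above, braid indices $3$, $4$ and $5$ remain open.

\section{From a matched diagram to a Gaussian integer}

The HOMFLY polynomial is normalized by
$$
v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .
$$
The unlink with $c$ components has $P=\delta^{c-1}$, where
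$\delta=(v^{-1}-v)/z$. For a knot, $P$ lies in $\Z[u^{\pm1},z^2]$, where
$u=v^2$. Put $z^2=t-2+t^{-1}$. Then at $u=1$ we get the Alexander polynomial
$\Delta(t)$. The value $z=i$ corresponds to $t=\zeta:=e^{\pi i/3}$. In
particular, $\Delta(\zeta)$ is an integer.

The following lemma is the ``precursor'' criterion of \cite{ALM1,ALM2}, written
as a specialization of $P$. The line $z^2=-1$ is also the one singled out by
Przytycki's $t_3$ moves \cite{Pr}. We write $\langle\,\cdot\,\rangle$ for the
Kauffman bracket, equal to $1$ on a circle.

\begin{lemma}\label{bracket}
Let $D$ be a matched diagram of $K$, and let $w$ be the sum of the signs of its
clasps. Then there is an unoriented link diagram $D'$ such that
$$
P_K(iA^2,i)=(-A^3)^w\langle D'\rangle .
$$
\end{lemma}
\begin{proof}
Take a clasp of sign $\varepsilon$. Switching one of its crossings replaces it,
up to isotopy, by two crossingless arcs; call the result $D_0$. Smoothing that
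crossing turns the other one into a kink. Removing the kink gives $D_\infty$,
in which the four ends are joined in the other crossingless way. The skein
relation says that
$$
P(D)=v^{2\varepsilon}P(D_0)+\varepsilon v^{\varepsilon}z\,P(D_\infty).
$$
For $v=iA^2$ and $z=i$ this becomes
$$
P(D)=-A^{3\varepsilon}\bigl(A^{\varepsilon}P(D_0)+A^{-\varepsilon}P(D_\infty)\bigr),
\qquad \delta=-A^2-A^{-2}.
$$
The other clasps keep their signs, so we can resolve all of them in turn. Let
$D'$ be obtained by replacing each clasp with a single crossing, chosen so that
its $A$-smoothing is $D_0$ if $\varepsilon=1$ and $D_\infty$ if
$\varepsilon=-1$. Our expansion is then $(-A^3)^w$ times the state sum for
$\langle D'\rangle$.
\end{proof}

Put $v_0=e^{\pi i/4}$ and, for any knot $K$,
$$
\Theta(K)=P_K(v_0,i)\in\Z[i],\qquad N(K)=|\Theta(K)|^2\in\Z .
$$
Thus $\Theta$ is the value of $P$ at $u=i$, $z^2=-1$. Since $i\equiv1$ modulo
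$1-i$, we have $\Theta(K)\equiv\Delta_K(\zeta)$ modulo $1-i$, and therefore
\begin{equation}\label{parity}
N(K)\equiv\Delta_K(\zeta)\pmod 2 .
\end{equation}

\begin{lemma}\label{test}
If $K$ is bipartite, then $N(K)$ is zero or a power of $2$. If in addition
$\Delta_K(\zeta)$ is odd, then $N(K)=1$.
\end{lemma}
\begin{proof}
In Lemma~\ref{bracket} take $A^2=e^{-\pi i/4}$, so that $iA^2=v_0$ and
$A^{-4}=i$. Then $|\Theta(K)|=|V_L(i)|$, where $V_L$ is the Jones polynomial of
the link $L$ given by $D'$, with any orientation. By a theorem of Murakami
\cite{Mu} (see also \cite{LM}), a link with $c$ components has $V_L(i)=0$ or
$V_L(i)=\pm(\sqrt2)^{c-1}$. The second assertion follows from \eqref{parity}.
\end{proof}

\section{Torus knots}

In this section $p$ and $q$ are coprime positive integers. Put
$$
F_q(y)=\prod_{j=0}^{q-1}\frac{1-ut^jy}{1-t^jy},\qquad
(q)_t=1+t+\dots+t^{q-1},
$$
and write $[y^p]$ for the coefficient of $y^p$. The next lemma is a convenient
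form of Jones' formula.

\begin{lemma}\label{jones}
With $g=(p-1)(q-1)/2$, we have
$$
P_{T(p,q)}=\Bigl(\frac ut\Bigr)^{g}\,\frac{[y^p]F_q}{(1-u)\,(q)_t}.
$$
\end{lemma}
\begin{proof}
Let $\{k\}!=(1-t)(1-t^2)\cdots(1-t^k)$. Theorem 9.7 of \cite{Jo}, applied to
the closed braid on $q$ strands, gives the stated formula with $[y^p]F_q$
replaced by
$$
\sum_{\beta+\gamma=q-1}(-1)^\beta\,
\frac{t^{\beta p+\gamma(\gamma+1)/2}}{\{\beta\}!\,\{\gamma\}!}
\prod_{j=-\gamma}^{\beta}(t^j-u).
$$
On the other hand, the partial fraction expansion of $F_q$ is
$u^q+\sum_{\beta=0}^{q-1}c_\beta/(1-t^\beta y)$, where, with
$\gamma=q-1-\beta$,
$$
c_\beta=\frac{\prod_{j=-\beta}^{\gamma}(1-ut^j)}
{\{\gamma\}!\,\prod_{j=1}^{\beta}(1-t^{-j})}
=(-1)^\beta\frac{t^{\gamma(\gamma+1)/2}}{\{\beta\}!\,\{\gamma\}!}
\prod_{j=-\gamma}^{\beta}(t^j-u).
$$
So Jones' sum equals $\sum_\beta c_\beta t^{\beta p}=[y^p]F_q$.
\end{proof}

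The \textit{Delannoy numbers} $d(m,n)=d(n,m)$ have the generating function
$1/(1-X-Y-XY)$. Equivalently,
$$
\sum_{m\ge0}d(m,n)Y^m=\frac{(1+Y)^n}{(1-Y)^{n+1}} .
$$
Modulo $2$ the right side is $1/(1-Y)$, so every $d(m,n)$ is odd. For
$m,n\ge1$ we have $d(m,n)\ge d(m,1)=2m+1\ge3$.

\begin{lemma}\label{values}
Let $m=\lfloor p/6\rfloor$ and $n=\lfloor q/6\rfloor$. Then
$$
N(T(p,q))=
\begin{cases}
d(m,n)^2 & \text{if } 6\nmid pq,\\[2pt]
2\,d(m,n)^2 & \text{if } 6\mid pq,\ 6\nmid p,\ 6\nmid q,\\[2pt]
\frac12\bigl(d(m,n)^2+d(m-1,n)^2\bigr) & \text{if } 6\mid p .
\end{cases}
$$
\end{lemma}
\begin{proof}
Write $p=6m+a$ and $q=6n+b$. In the first two cases we are free to exchange $p$
and $q$. We may therefore assume that $b\in\{1,5\}$ and $a\ne0$ in the first
case, and that $b=3$ and $a\in\{2,4\}$ in the second. In the third case $a=0$
and $b\in\{1,5\}$.

Set $t=\zeta$ and $Y=y^6$. Then $(q)_\zeta=(b)_\zeta\ne0$. Any six consecutive
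factors of $F_q$ have product $(1-u^6Y)/(1-Y)$, so
$$
F_q=\Bigl(\frac{1-u^6Y}{1-Y}\Bigr)^{n}F_b .
$$
The denominator of $F_b$ divides $1-Y$, and $F_b(\infty)=u^b$. Hence, with
$f_r=[y^r]F_b$,
$$
F_b=u^b+\frac{(1-u^b)+f_1y+\dots+f_5y^5}{1-Y}.
$$
Now set $u=i$, so that $u^6=-1$. Comparing coefficients, we get
$$
[y^p]F_q=
\begin{cases}
f_a\,d(m,n) & \text{if } a\neq0,\\
d(m,n)-i^{\,b}\,d(m-1,n) & \text{if } a=0 .
\end{cases}
$$
By Lemma~\ref{jones}, $|\Theta(T(p,q))|$ is the modulus of this number divided
by $\sqrt2\,|(b)_\zeta|$.

For $b\in\{1,5\}$ we have $|(b)_\zeta|=1$ and $i^{\,b}=i$. This settles the
third case.

If $b=1$, then $f_a=1-u$. If $b=5$, then
$F_5\equiv(1-\zeta^5y)/(1-u\zeta^5y)$ modulo $y^6$, so
$f_a=(u-1)u^{a-1}\zeta^{5a}$. Either way $|f_a|=\sqrt2$, which settles the
first case.

In the second case, Lemma~\ref{jones} for $T(a,3)$ shows that
$|\Theta(T(p,q))|=d(m,n)\,|\Theta(T(a,3))|$. The polynomials
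\begin{align*}
P_{T(2,3)}&=u(2+z^2)-u^2,\\
P_{T(4,3)}&=u^3(5+10z^2+6z^4+z^6)-u^4(5+5z^2+z^4)+u^5
\end{align*}
reduce at $z^2=-1$ to $u(1-u)$ and $u^4(u-1)$. Both have modulus $\sqrt2$ at
$u=i$.
\end{proof}

For example, $N$ takes the values $5$, $9$ and $18$ on $T(6,7)$, $T(7,8)$ and
$T(8,9)$.

\section{Cables}

Let $J$ be a knot, $p\ge1$, and $q$ any integer coprime to $p$. The cable
$J_{p,q}$ is the satellite of the zero-framed knot $J$ whose pattern $T_{p,q}$
is the closure of $(\sigma_1\cdots\sigma_{p-1})^q$. The product $F_q$ is no
longer available, but its logarithm has a substitute in the skein of the
annulus.

Put $z=s-s^{-1}$, $t=s^2$ and $[k]=(s^k-s^{-k})/z$. A diagram of a link $L$ with
writhe $w$ has the framed value $\delta v^{-w}P_L$, and the empty diagram has
the value $1$. Let $\cS$ be the span of closed braids in the framed HOMFLY skein
of the annulus over $\C(v,s)$. It is a commutative algebra, the product being
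given by nesting one annulus inside another. Decorating the zero-framed knot $J$
and taking the framed value gives a linear map $\ev_J\colon\cS\to\C(v,s)$.

The algebra $\cS$ is identified with the algebra of symmetric functions so that
the closed Hecke idempotent of shape $\lambda$ is the Schur function
$S_\lambda$; see \cite{MM}. Let $\Psi_k$ be the $k$-th power sum. We use four
known facts.

\begin{itemize}
\item[(a)] \cite{Mo1,MM} The element $X_k=[k]\Psi_k$ is the sum of the closures
of the $k$-strand braids
$\sigma_1\cdots\sigma_j\sigma_{j+1}^{-1}\cdots\sigma_{k-1}^{-1}$,
$0\le j\le k-1$.

\item[(b)] \cite{RJ,MM}
$T_{p,q}=\sum_{k=0}^{p-1}(-1)^ks^{q(p-1-2k)}S_{(p-k,1^k)}$.

\item[(c)] \cite{Mo1} Let an arc cross the annulus radially, passing either over
or under $\Psi_k$. The two resulting skein elements differ by
$\pm(s^k-s^{-k})$ times a single arc winding $k$ times around the annulus.

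\item[(d)] \cite{Mo2} If $U$ is the unknot, then
$\ev_J(S_\lambda)/\ev_U(S_\lambda)\in\Z[v^{\pm1},s^{\pm1}]$.
\end{itemize}

Let $s_0=e^{\pi i/6}$, so that $z=i$ and $t=\zeta$ at $s=s_0$. Let $\cO$ be the
ring of Laurent polynomials in $v$ whose coefficients are rational functions of
$s$ regular at $s_0$. Let $\cS_\cO\subset\cS$ be the $\cO$-span of closed
braids. It is a subring, and $\ev_J(\cS_\cO)\subset\cO$. In this section
$\equiv$ means congruence modulo $(s-s_0)\cO$ or $(s-s_0)\cS_\cO$. Note that
$[6]\equiv0$, while $[1],\dots,[5]$ are units of $\cO$.

The next two lemmas are close in spirit to the factorization of colored HOMFLY
polynomials at roots of unity studied by Kononov and Morozov \cite{KM}.

\begin{lemma}\label{transparent}
For every $Q\in\cS_\cO$ we have $\ev_J(X_6Q)\equiv\ev_J(X_6)\ev_J(Q)$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is a closed braid. The left side is the value of two
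parallel copies of $J$, decorated by $X_6$ and by $Q$. By (c), passing one
strand of the second copy through the first copy changes this value by
$z[6]^2$ times the value of a link diagram. Such a change is $\equiv0$.
Finitely many of these passages pull the two copies apart without changing
their framings, and the framed value is multiplicative under split union.
\end{proof}

\begin{lemma}\label{nonzero}
The element $\ev_J(X_6)$ does not vanish at $(v,s)=(v_0,s_0)$.
\end{lemma}
\begin{proof}
The function $6S_{(6)}-\Psi_6$ is a polynomial in $\Psi_1,\dots,\Psi_5$ with
rational coefficients, so it lies in $\cS_\cO$ by (a). Hence
$6[6]S_{(6)}\equiv X_6$. By (d), there is $H\in\Z[v^{\pm1},s^{\pm1}]$ with
$\ev_J(X_6)\equiv H\ev_U(X_6)$.

The six closed braids that make up $X_6$ are unknots in $S^3$, with winding
number $6$ and writhes $2j-5$. Let $J_0,\dots,J_5$ be the corresponding
satellites of $J$. Setting $s=s_0$ and dividing by $\delta$, we obtain
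\begin{equation}\label{H}
\sum_{j=0}^5v^{5-2j}P_{J_j}(v,i)=H(v,s_0)\sum_{j=0}^5v^{5-2j}.
\end{equation}
By the satellite formula for the Alexander polynomial \cite[Theorem 6.15]{Lik},
$P_{J_j}(1,i)=\Delta_J(\zeta^6)=1$. Setting $v=1$ in \eqref{H} therefore gives
$H(1,s_0)=1$.

It follows that $H(v_0,s_0)-1$ is divisible by $1-v_0$ in $\Z[v_0,s_0]$. Since
$v_0$ is a primitive eighth root of unity, $1-v_0$ is not a unit, and so
$H(v_0,s_0)\ne0$. Finally, $\delta$ and
$\sum_jv^{5-2j}=(v^6-v^{-6})/(v-v^{-1})$ are both nonzero at $(v_0,s_0)$.
\end{proof}

\begin{lemma}\label{growth}
Let $p=6m+a$ with $0\le a\le5$. Let $q_0$ be an integer not divisible by $6$. If
$a\ne0$, assume that $q_0$ is coprime to $a$ and that $\Theta(J_{a,q_0})\ne0$.
Then there is a polynomial $R\in\C[n]$ of degree exactly $m$ such that
$$
|\Theta(J_{p,q})|=|R(n)|
$$
whenever $q=q_0+6n$ is coprime to $p$.
\end{lemma}
\begin{proof}
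Put $G_k=(1-t^{-k})\Psi_k=s^{-k}zX_k\in\cS_\cO$, and consider the series
$$
\Phi_q(y)=\exp\sum_{k\ge1}(1-t^{-qk})\Psi_k\frac{y^k}k
=\exp\sum_{k\ge1}\frac{1-t^{-qk}}{1-t^{-k}}\,G_k\frac{y^k}k .
$$
The second expression shows that its coefficients lie in $\cS_\cO$. In terms of
elementary and complete symmetric functions, the first expression gives
$[y^p]\Phi_q=\sum_j(-t^{-q})^je_jh_{p-j}$. By Pieri's rule and (b), for coprime
$p$ and $q$,
$$
[y^p]\Phi_q=(1-t^{-q})\sum_{k=0}^{p-1}(-t^{-q})^kS_{(p-k,1^k)}
=(1-t^{-q})\,s^{-q(p-1)}\,T_{p,q}.
$$
At $(v_0,s_0)$ we have $|\delta|=\sqrt2$, and so
\begin{equation}\label{modulus}
\bigl|\ev_J([y^p]\Phi_q)\bigr|=\sqrt2\;|1-\zeta^{-q}|\;|\Theta(J_{p,q})| .
\end{equation}
For $q=q_0+6n$ the factor $|1-\zeta^{-q}|$ is a nonzero constant.

At $t=\zeta$, the Laurent polynomial $(1-t^{-qk})/(1-t^{-k})$ depends only on
$q$ modulo $6$ if $6\nmid k$, and it equals $q$ if $6\mid k$. Consequently
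$$
\Phi_{q_0+6n}\equiv\Phi_{q_0}\cdot
\exp\Bigl(n\sum_{l\ge1}G_{6l}\frac{y^{6l}}l\Bigr).
$$
The coefficient of $y^p$ on the right is a polynomial in $n$ of degree at most
$m$. Its coefficient of $n^m$ is $\frac1{m!}\,G_6^m\cdot[y^a]\Phi_{q_0}$. By
Lemma~\ref{transparent}, applying $\ev_J$ to this element gives
$$
\frac{(s^{-6}z)^m}{m!}\,\ev_J(X_6)^m\,\ev_J([y^a]\Phi_{q_0})
$$
modulo $s-s_0$. At $(v_0,s_0)$ the factor $\ev_J(X_6)$ is nonzero by
Lemma~\ref{nonzero}. The last factor equals $1$ if $a=0$. If $a\ne0$, it is
nonzero by our assumption and by \eqref{modulus} for the pair $(a,q_0)$. The
lemma now follows from \eqref{modulus}.
\end{proof}

\section{Main result}

\begin{theorem}\label{th1}
Let $p,q\ge6$ be coprime. Then no bipartite knot has the same HOMFLY polynomial
as $T(p,q)$ or its mirror image. In particular, a bipartite torus knot has
braid index at most five.
\end{theorem}
\begin{proof}
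In Lemma~\ref{values} we have $m,n\ge1$, so $d(m,n)$ is odd and at least $3$.
In the first two cases this number divides $N(T(p,q))$. In the third case
$N(T(p,q))$ is half the sum of two odd squares, one of which is at least $9$.
It is therefore odd and at least $5$.

In all cases $N(T(p,q))$ is nonzero and has an odd prime divisor. The number $N$
is determined by the HOMFLY polynomial, and it does not change under mirror
reflection, which conjugates $\Theta$. Lemma~\ref{test} completes the proof.
\end{proof}

\begin{coroll}
Let $p,q\ge6$ be coprime, and let $K$ be a knot with $\Theta(K)\ne0$. Then
$T(p,q)\,\#\,K$ is not bipartite. This applies to every $K$ with
$\Delta_K(\zeta)$ odd, and to every connected sum $K$ of torus knots of either
handedness.
\end{coroll}
\begin{proof}
The invariant $N$ is multiplicative under connected sum, so
$N(T(p,q)\,\#\,K)$ is nonzero and has an odd prime divisor. The knots listed
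have $N\neq0$ by \eqref{parity} and by Lemma~\ref{values}.
\end{proof}

\begin{theorem}\label{th2}
Let $J$ be any knot and $p\ge6$. Among the cables $J_{p,q}$ such that
$6\nmid q$ and $\Delta_{J_{p,q}}(\zeta)$ is odd, only finitely many are
bipartite or have a bipartite clone. If $6\mid p$, then all cables $J_{p,q}$
satisfy these two conditions.
\end{theorem}
\begin{proof}
Up to a factor $\pm t^k$,
\begin{equation}\label{alex}
\Delta_{J_{p,q}}(t)=\Delta_J(t^p)\,\frac{(t^{pq}-1)(t-1)}{(t^p-1)(t^q-1)} .
\end{equation}
If $6\mid p$, then $q\equiv\pm1\pmod 6$, and \eqref{alex} gives
$|\Delta_{J_{p,q}}(\zeta)|=|q|$, which is odd. This proves the last sentence.

Write $p=6m+a$ with $0\le a\le 5$, so that $m\ge1$. Fix a residue class modulo
$6$ that contains some $q$ satisfying the two conditions. We choose $q_0$ in
this class so that Lemma~\ref{growth} applies.

If $a=0$, any choice will do. Suppose that $a\ne0$. Neither $2$ nor $3$ divides
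both $a$ and $q$, since $p$ and $q$ are coprime. So we can choose $q_0$ coprime
to $a$, shifting it by $6$ if necessary when $a=5$. Since $6\nmid p$ and
$6\nmid q$, formula \eqref{alex} gives
$|\Delta_{J_{a,q_0}}(\zeta)|=|\Delta_{J_{p,q}}(\zeta)|$, which is odd. Hence
$\Theta(J_{a,q_0})\ne0$ by \eqref{parity}.

By Lemma~\ref{growth}, $N(J_{p,q})\to\infty$ as $|q|\to\infty$ in the chosen
class. By Lemma~\ref{test}, a knot with odd $\Delta(\zeta)$ that is bipartite,
or has a bipartite clone, has $N=1$. So each of the finitely many classes
contains only finitely many such cables.
\end{proof}

\section{Behind the scenes}

Both proofs rest on one observation. On the line $z^2=-1$, the element $X_6$
becomes transparent to other strands. Each further group of six strands in a
torus knot or cable can then contribute a factor involving $1-u^6$. Such factors
disappear at the sixth roots of unity $u$, but not at $u=i$. Yet $u=i$ is one of
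the points where Jones polynomials, and hence bipartite knots, take very few
values.

This also shows why the bound six cannot be lowered by the same method. If
$\min(p,q)\le5$, the proof of Lemma~\ref{values} can be run without specializing
$u$. It shows that on the line $z^2=-1$ the polynomial $P_{T(p,q)}$ is a
monomial times one of
$$
1,\qquad 1-u,\qquad 1+u+u^2+u^3+u^4 .
$$
After the substitution $u=-A^4$ these are, up to monomials, the brackets of the
unknot, the two-component unlink and the figure eight knot.

We expect that the only bipartite torus knots are $T(2,q)$, $T(3,4)$, $T(3,5)$
and their mirror images, but we have not proved this. The smallest torus knots
that we cannot decide are $T(3,7)$ and $T(4,5)$.

\end{document}
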